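\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\title{A short discharging proof for the 2-distance 6-coloring\\ of subcubic planar graphs with girth at least 8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
La and Valicov proved, with a computer and about fifty reducible configurations, that subcubic planar graphs of girth at least 8 are 2-distance 6-colorable. We give a short proof by hand. Apart from the usual degree conditions, it examines one path and one 8-cycle, and it uses two discharging rules.
\end{abstract}

A proof by discharging has two parts: coloring arguments restrict the structure of a minimal counterexample, and a count shows that no graph of the class obeys all the restrictions (see~\cite{CW}). Its length depends on how many local situations the count leaves to be examined. In this paper we revisit a theorem that was obtained by a computer enumeration of such situations, and we arrange the count so that only one kind of face needs attention.

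In a \emph{2-distance $k$-coloring} of a graph $G$, each vertex receives one of $k$ colors, and distinct vertices within distance 2 receive distinct colors. The least such $k$ is denoted by $\chi^2(G)$. Thomassen~\cite{Tho} and Hartke, Jahanbekam and Thomas~\cite{HJT} confirmed the conjecture of Wegner~\cite{Weg} that $\chi^2(G)\le 7$ for subcubic planar graphs. Six colors are enough when the girth is large. Dvo\v{r}\'ak, \v{S}krekovski and Tancer~\cite{DST} showed this for girth at least 10. Cranston and Kim, and also Havet, lowered the bound to 9.

\begin{theorem}[\cite{CK,Hav}]
Every subcubic planar graph of girth at least $9$ has a 2-distance 6-coloring.
\end{theorem}

These six-color results also hold for list coloring, and Kim and Luo~\cite{KL} recently extended them to subcubic planar graphs with no cycle of length 4 to 8. We refer to~\cite{Cra} for a survey. The case of girth 8 is due to La and Valicov.

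\begin{theorem}[\cite{LV}]\label{thm:main}
Every subcubic planar graph of girth at least $8$ has a 2-distance 6-coloring.
\end{theorem}

Their proof, the only one that we know of, uses about fifty reducible configurations, six discharging rules, and a program that lists the neighborhoods of an 8-face. The proof below is self-contained and needs no computer.

By Euler's formula, a minimal counterexample has a face with at most five vertices of degree 3. We show that every such face is an 8-cycle with one particular pattern of degrees. We do not exclude this cycle. Instead we prove that, however the rest of the graph is colored, the two ends of a certain edge of the cycle are left with the same two colors. A vertex of degree 2 near that edge could be recolored to destroy this equality, so there is none (Section~\ref{sec:structure}). The face across the edge then has enough vertices of degree 3 to pay for the small face (Section~\ref{sec:discharging}). Section~\ref{sec:discussion} comments on the scope of the argument.

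Several ingredients come from~\cite{LV} and are proved again here: Lemmas~\ref{lem:lists} and~\ref{lem:degrees}, the path of Lemma~\ref{lem:path} with the argument for its part~(ii), and the encoding of a face by a binary word. Equal lists of size two also appear there, in the study of the face \texttt{1c1a0a1a0a}. This face is a special case of the cycle in Lemma~\ref{lem:cycle}, and it too is paid for by a neighboring face. The new steps are Lemma~\ref{lem:rigid}, the general form of Lemma~\ref{lem:cycle}, and the second round of discharging.

\paragraph{Notations:} From now on, \emph{coloring} means 2-distance 6-coloring.
\begin{itemize}
\item A \emph{$k$-vertex} is a vertex of degree $k$, and a \emph{$k$-neighbor} is a neighbor that is a $k$-vertex.
\item Two distinct vertices \emph{see} each other if they are within distance 2.
\item Given a partial coloring, the \emph{list} $L(v)$ of an uncolored vertex $v$ consists of the colors that appear on no vertex seen by $v$.
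\item $N_H(x)$ is the set of neighbors of $x$ in a graph $H$, and $N_H[x]=N_H(x)\cup\{x\}$.
\item For a face $f$, the length of its boundary walk is $d(f)$, and the number of occurrences of 3-vertices on this walk is $t(f)$.
\end{itemize}

\section{Useful observations and lemmata}

\begin{observation}\label{obs:pair}
Let $x$ and $z$ be adjacent vertices of degree at most $2$ in a subcubic graph. Every partial coloring that leaves only $x$ and $z$ uncolored has two completions that give $z$ different colors.
\end{observation}

\begin{proof}
Each of $x$ and $z$ sees at most four colored vertices, so both lists have at least two colors. Give $z$ any color of its list, and then color $x$.
\end{proof}

\begin{lemma}\label{lem:lists}
Let the vertices of a path $v_1v_2v_3v_4v_5$ have lists of sizes at least $2,2,4,2,2$, in this order. If the path has no 2-distance coloring from these lists, then $L(v_1)=L(v_2)$ and $L(v_4)=L(v_5)$ have two colors each, and $L(v_3)=L(v_1)\cup L(v_5)$.
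\end{lemma}

\begin{proof}
Among $v_1,v_2,v_4,v_5$, only the pairs $v_1v_2$, $v_2v_4$ and $v_4v_5$ see each other. Give $v_2$ an arbitrary color $a\in L(v_2)$, and color $v_1,v_4,v_5$ greedily in this order. Let $b$ be the color of $v_1$. Since $v_3$ cannot be colored, the four colors used are distinct and form $L(v_3)$. If $L(v_1)$ had a color outside $\{a,b\}$, we could use it on $v_1$ and give $b$ to $v_3$. Hence $L(v_1)=\{a,b\}$. As $a$ was arbitrary, $L(v_2)\subseteq L(v_1)$, and so these two lists are equal. By symmetry, $L(v_4)=L(v_5)$ has two colors. The four colors used are therefore those of $L(v_1)\cup L(v_5)$.
\end{proof}

\section{Structural properties of a minimal counterexample}\label{sec:structure}

Suppose that Theorem~\ref{thm:main} fails, and fix a plane counterexample $G$ with as few vertices as possible. Degrees are taken in $G$ unless we say otherwise. We use two consequences of the girth without further mention: 8-cycles and paths on at most seven vertices are induced, and the ends of a path of length 3 or 4 do not see each other.

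Call a nonempty set $S$ of vertices \emph{removable} if each vertex of $S$ has at most one neighbor outside $S$. In that case, two vertices of $G-S$ that see each other in $G$ also see each other in $G-S$. Thus \emph{every} coloring of $G-S$ is a partial coloring of $G$. At least one such coloring exists by minimality, and none extends to $G$.

\begin{lemma}\label{lem:degrees}
The graph $G$ is connected, has minimum degree at least $2$, and has no two adjacent 2-vertices.
\end{lemma}

\begin{proof}
Connectivity follows from minimality. A vertex of degree at most 1 forms a removable set and sees at most three vertices, so it could be colored last. Two adjacent 2-vertices form a removable set, and they could be colored last by Observation~\ref{obs:pair}.
\end{proof}

Let $S$ be removable and let $H=G-S$. An edge $uv$ with $u,v\in S$ is \emph{rigid} if
\begin{itemize}
\item[(a)] $u$ has a neighbor $x$ in $H$, $v$ has a neighbor $y$ in $H$, and no vertex of $S\setminus\{u,v\}$ adjacent to $u$ or $v$ has a neighbor in $H$;
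\item[(b)] for every coloring of $H$, the lists $L(u)$ and $L(v)$ are the same set of two colors.
\end{itemize}

\begin{lemma}\label{lem:rigid}
If $uv$ is rigid, then $x$ and $y$ are 3-vertices, and none of their neighbors in $H$ is a 2-vertex.
\end{lemma}

\begin{proof}
By (a), the vertices of $H$ seen by $u$ and by $v$ form the sets $N_H[x]\cup\{y\}$ and $N_H[y]\cup\{x\}$, respectively. Each set has at most four vertices. By (b), every coloring of $H$ uses four colors on each set, and these are the same four. Hence $x$ and $y$ have degree 2 in $H$, so they are 3-vertices of $G$. Discarding the colors of $x$ and $y$, we also get
\begin{equation}\label{eq:rigid}
\phi(N_H(x))=\phi(N_H(y))\qquad\text{for every coloring $\phi$ of $H$.}
\end{equation}

By symmetry, it remains to rule out a 2-vertex $z\in N_H(x)$. Take a coloring of $H$. By Observation~\ref{obs:pair} applied in $H$, we can recolor $x$ and $z$ so that the color of $z$ changes. The former color of $z$ then disappears from $N_H(x)$. The colors on $N_H(y)$ do not change, because an edge from $y$ to $x$ or $z$ would close a cycle of length 4 or 5. This contradicts~\eqref{eq:rigid}.
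\end{proof}

We apply Lemma~\ref{lem:rigid} to the two configurations of Figure~\ref{fig:configs}. In both, the 3-vertices of $S$ are determined by Lemma~\ref{lem:degrees}, and $x_i$ denotes the neighbor of such a vertex $v_i$ outside $S$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[vx/.style={circle,draw,minimum size=6mm,inner sep=0pt},
  two/.style={vx,fill=black!20},baseline=(current bounding box.center)]
\foreach \i in {0,2,4,6} {\node[vx] (p\i) at (1.1*\i,0) {$v_\i$};}
\foreach \i in {1,3,5} {\node[two] (p\i) at (1.1*\i,0) {$v_\i$};}
\draw (p0)--(p1)--(p2)--(p3)--(p4)--(p5)--(p6);
\foreach \i in {2,4} {\node (q\i) at (1.1*\i,1.1) {$x_\i$}; \draw (p\i)--(q\i);}
\foreach \i/\k in {1/2,2/2,3/4,4/2,5/2} {\node at (1.1*\i,-0.6) {\small$\k$};}
\end{tikzpicture}
\qquad
\begin{tikzpicture}[vx/.style={circle,draw,minimum size=6mm,inner sep=0pt},
  two/.style={vx,fill=black!20},baseline=(current bounding box.center)]
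\foreach \i in {0,2,5} {\node[two] (c\i) at (135-45*\i:1.6) {$v_\i$};}
\foreach \i in {1,3,4,6,7} {\node[vx] (c\i) at (135-45*\i:1.6) {$v_\i$};
  \node (y\i) at (135-45*\i:2.6) {$x_\i$}; \draw (c\i)--(y\i);}
\draw (c7)--(c0)--(c1)--(c2)--(c3) (c4)--(c5)--(c6);
\draw[line width=1.6pt] (c3)--(c4) (c6)--(c7);
\foreach \i/\k in {0/4,1/3,2/4,3/2,4/2,5/4,6/2,7/2} {\node at (135-45*\i:1.02) {\small$\k$};}
\end{tikzpicture}
\caption{The path of Lemma~\ref{lem:path} and the cycle of Lemma~\ref{lem:cycle}. Shaded vertices have degree 2. The numbers are lower bounds on the list sizes once $G-S$ is colored.}
\label{fig:configs}
\end{figure}

\begin{lemma}\label{lem:path}
Let $v_0v_1\dots v_6$ be a path of $G$ in which $v_1$, $v_3$ and $v_5$ are 2-vertices. Then
\begin{itemize}
\item[(i)] $v_1$ is the only 2-neighbor of $v_0$;
\item[(ii)] $v_0$ and $v_6$ have no common neighbor.
\end{itemize}
\end{lemma}

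\begin{proof}
The set $S=\{v_1,\dots,v_5\}$ is removable. Every coloring $\phi$ of $G-S$ leaves it lists of sizes at least $2,2,4,2,2$, and $\phi$ does not extend to $G$. So the lists are as described in Lemma~\ref{lem:lists}. In particular $v_1v_2$ is rigid, and Lemma~\ref{lem:rigid} gives (i).

Suppose that $w$ is a common neighbor of $v_0$ and $v_6$. Both $v_1$ and $v_5$ see $w$, so $\phi(w)\notin L(v_1)\cup L(v_5)=L(v_3)$. The only colored vertices seen by $v_3$ are $x_2$ and $x_4$, so by symmetry we may assume $\phi(w)=\phi(x_2)$. By the girth, $w\ne x_2$. Thus two of the four colored vertices seen by $v_1$ share a color, which contradicts $|L(v_1)|=2$.
\end{proof}

\begin{lemma}\label{lem:cycle}
Let $v_0v_1\dots v_7$ be an 8-cycle of $G$ in which $v_0$, $v_2$ and $v_5$ are 2-vertices. Then $x_3$, $x_4$, $x_6$ and $x_7$ are 3-vertices with no 2-neighbor.
\end{lemma}

\begin{proof}
The set $S=\{v_0,\dots,v_7\}$ is removable, and each $x_i$ has the 3-vertex $v_i$ as its only neighbor in $S$. By Lemma~\ref{lem:rigid} and symmetry, it suffices to show that $v_3v_4$ is rigid. Condition (a) holds. To prove (b), fix a coloring $\phi$ of $G-S$ and let $L$ denote the resulting lists. The lists of $v_3,v_4,v_6,v_7$ have at least two colors each. Among these four vertices, only the pairs $v_3v_4$, $v_4v_6$ and $v_6v_7$ see each other.

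We claim that every extension of $\phi$ to $v_3,v_4,v_6,v_7$ satisfies one of the following:
\begin{itemize}
\item[(A)] the six vertices $x_4,v_3,v_4,v_6,v_7,x_6$ have distinct colors;
\item[(B)] $\{\phi(x_3),\phi(v_3),\phi(v_4)\}=\{\phi(x_7),\phi(v_7),\phi(v_6)\}$.
\end{itemize}
Indeed, if (A) fails, then we can color $v_5$. Next we can color $v_1$, which sees five colored vertices. Now the colored vertices seen by $v_2$ are $v_1,x_1,x_3,v_3,v_4$, and those seen by $v_0$ are $v_1,x_1,x_7,v_7,v_6$. Since $G$ is not colorable, $v_0$ and $v_2$ are each left with exactly one color, and it is the same one. So both groups of five vertices carry the same five colors, and (B) follows.

Once $v_6$ and $v_7$ are colored, each of (A) and (B) holds for at most one set $\{\phi(v_3),\phi(v_4)\}$.

Suppose that $L(v_3)$ and $L(v_4)$ are not the same set of two colors. Then there is $c\in L(v_4)$ such that $L(v_3)\setminus\{c\}$ contains two colors $a$ and $b$. Choose $d\in L(v_4)\setminus\{c\}$. Exchanging $a$ and $b$ if necessary, assume $a\ne d$.
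\begin{itemize}
\item Suppose that $L(v_6)\not\subseteq\{c,d\}$. Give $v_6$ a color outside $\{c,d\}$, and color $v_7$ greedily. We can then color $(v_3,v_4)$ with any of $(a,c)$, $(b,c)$ and $(a,d)$. These pairs give three different sets, so one of them avoids both (A) and (B).
\item Suppose that $L(v_6)=\{c,d\}$. Then $\phi(x_7)\ne c$, since $v_6$ sees $x_7$. Color $v_4$ with $c$ and $v_6$ with $d$, and color $v_7$ greedily. If $v_7$ receives $c$, then (A) is impossible. Otherwise $c$ appears on none of $x_7,v_7,v_6$, and (B) is impossible. The remaining condition rules out at most one of $a$ and $b$ for $v_3$, and we use the other.
\end{itemize}
Both cases contradict the claim, so $v_3v_4$ is rigid.
\end{proof}

\section{Discharging procedure}\label{sec:discharging}

\paragraph{Charge distribution:} Give each vertex $v$ the charge $2d(v)-6$ and each face $f$ the charge $d(f)-6$. Since $G$ is connected, Euler's formula yields
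\begin{equation}\label{eq:euler}
\sum_{v}\bigl(2d(v)-6\bigr)+\sum_{f}\bigl(d(f)-6\bigr)=-12.
\end{equation}
We move charge in two rounds, after which no vertex or face has negative charge.

\subsection{First round: faces to vertices}

This round is standard; it is used in~\cite{KL}, for example.
\begin{itemize}
\item[\textbf{R0}] A face gives 1 to each occurrence of a 2-vertex on its boundary walk.
\end{itemize}
Every vertex now has charge 0, and every face $f$ has charge $t(f)-6$. Call $f$ \emph{poor} if $t(f)\le5$.

Since $G$ has minimum degree at least 2, a boundary walk never turns straight back along an edge. Any portion of it that returns to its starting vertex therefore contains a cycle. Hence $d(f)\ge8$ for every face $f$, and $d(f)\ge16$ if the boundary walk of $f$ is not a cycle.

\begin{lemma}\label{lem:poor}
Every poor face $f$ is bounded by an 8-cycle as in Lemma~\ref{lem:cycle}. In particular, $t(f)=5$.
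\end{lemma}

\begin{proof}
No two 2-vertices are adjacent, so $8\le d(f)\le 2t(f)\le 10$. Thus $f$ is bounded by a cycle, and $t(f)\in\{4,5\}$. Going around $f$, record the number of 2-vertices between each 3-vertex and the next. This gives a cyclic binary word of length $t(f)$ with at least $8-t(f)$ ones. Up to rotation, it is one of
\[
\texttt{1111},\qquad\texttt{11111},\qquad\texttt{11110},\qquad\texttt{11100},\qquad\texttt{11010}.
\]
The first three words have four consecutive ones, contrary to Lemma~\ref{lem:path}(i). The fourth contradicts Lemma~\ref{lem:path}(ii). The fifth describes the cycle of Lemma~\ref{lem:cycle}.
\end{proof}

\subsection{Second round: faces to faces}

A poor face has exactly two edges joining two 3-vertices, drawn in bold in Figure~\ref{fig:configs}.
\begin{itemize}
\item[\textbf{R1}] Across each of these two edges, the poor face receives $\frac12$ from the face on the other side.
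\end{itemize}

Suppose that a face $g$ gives charge to a poor face $f$ across an edge $uv$. Let $x$ and $y$ be the neighbors of $u$ and $v$ that are not on $f$. The boundary walk of $g$ contains six consecutive vertices $x',x,u,v,y,y'$, and all six are 3-vertices by Lemma~\ref{lem:cycle}. As $d(g)\ge8$, the walk has two further consecutive positions, and at least one of them holds a 3-vertex. Hence $t(g)\ge7$.

It follows that faces with $t(g)\le6$ give nothing in this round. A poor face ends with charge $-1+2\cdot\frac12=0$, and a face with $t(g)=6$ keeps charge 0.

Now let $t(g)\ge7$, and traverse the boundary walk of $g$ in a fixed direction. To each edge $uv$ across which $g$ gives charge, assign the three consecutive positions $u,v,y$. All three hold 3-vertices. The vertices $u$ and $v$ each have a 2-neighbor on the poor face, whereas $y$ has no 2-neighbor by Lemma~\ref{lem:cycle}. So the last position of one triple is never the first or second position of another, and the triples are pairwise disjoint. The final charge of $g$ is therefore at least
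\[
t(g)-6-\frac12\left\lfloor\frac{t(g)}{3}\right\rfloor .
\]
This is 0 when $t(g)=7$, and it is at least $\frac56t(g)-6>0$ when $t(g)\ge8$.

All final charges are non-negative, which contradicts~\eqref{eq:euler}. This proves Theorem~\ref{thm:main}.\hfill$\square$

\section{Discussion on Theorem~\ref{thm:main}}\label{sec:discussion}

The arguments of Section~\ref{sec:structure} use only minimality, the girth and the maximum degree. The embedding enters in Section~\ref{sec:discharging}, where charge passes between adjacent faces. For this reason the proof does not settle whether the theorem extends to subcubic graphs of maximum average degree less than $\frac83$, a possibility discussed in~\cite{LV}.

Like the original proof, this one uses the fact that all vertices draw from the same six colors, for instance in Lemma~\ref{lem:path}(ii). It therefore does not give the list version of Theorem~\ref{thm:main}.

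\begin{thebibliography}{10}

\bibitem{Cra} D.~W. Cranston. Coloring, list coloring, and painting squares of graphs (and other related problems). \emph{Electron. J. Combin.}, Dynamic Survey DS25, 2023.

\bibitem{CK} D.~W. Cranston and S.-J. Kim. List-coloring the square of a subcubic graph. \emph{J. Graph Theory}, 57:65--87, 2008.

\bibitem{CW} D.~W. Cranston and D.~B. West. An introduction to the discharging method via graph coloring. \emph{Discrete Math.}, 340:766--793, 2017.

\bibitem{DST} Z.~Dvo\v{r}\'ak, R.~\v{S}krekovski, and M.~Tancer. List-coloring squares of sparse subcubic graphs. \emph{SIAM J. Discrete Math.}, 22:139--159, 2008.

\bibitem{HJT} S.~G. Hartke, S.~Jahanbekam, and B.~Thomas. The chromatic number of the square of subcubic planar graphs. arXiv:1604.06504, 2016.

\bibitem{Hav} F.~Havet. Choosability of the square of planar subcubic graphs with large girth. \emph{Discrete Math.}, 309:3553--3563, 2009.

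\bibitem{KL} S.-J. Kim and R.~Luo. Squares of subcubic planar graphs without cycles of length 4--8 are 6-choosable. arXiv:2512.10175, 2025.

\bibitem{LV} H.~La and P.~Valicov. Computer assisted discharging procedure on planar graphs: application to 2-distance coloring. arXiv:2202.03885, 2022.

\bibitem{Tho} C.~Thomassen. The square of a planar cubic graph is 7-colorable. \emph{J. Combin. Theory Ser. B}, 128:192--218, 2018.

\bibitem{Weg} G.~Wegner. Graphs with given diameter and a coloring problem. Technical report, University of Dortmund, 1977.

\end{thebibliography}

\end{document}
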